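\documentclass[12pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vb}{\bar v}
\newcommand{\ub}{\bar u}
\newcommand{\vt}{\tilde v}
\newcommand{\ut}{\tilde u}
\newcommand{\vh}{\hat v}
\newcommand{\uh}{\hat u}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\lVert#1\rVert}

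\title{A short proof of the stability of large-amplitude viscous shocks
under periodic perturbation for the 1-d isentropic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Yuan proved that a viscous shock of any strength for the 1-d
isentropic Navier--Stokes equations is asymptotically stable under small
perturbations that are periodic at the far fields and obey a zero-mass type
condition. We give a short, self-contained proof of their theorem. Each
far-field periodic solution is expressed through the second derivatives of one
exponentially decaying potential, and the two potentials are joined by a
cut-off. The resulting ansatz has a constant shift, satisfies the mass equation
exactly, and leaves a single error term. One linear energy estimate and the
contraction principle then produce both the periodic solutions and the perturbed
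shock. The periodic data need to be small only in $H^1$, rather than in $H^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

In Lagrangian coordinates, a viscous isentropic gas on the line is governed by
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=\big(\frac{\mu(v)}{v}u_x\big)_x,
\end{cases}
\qquad x\in\R,\ t>0.
\end{equation}
The unknowns are the specific volume $v>0$ and the velocity $u$. The pressure $p$
and the viscosity $\mu$ are smooth on $(0,\infty)$, with $p'<0$, $p''>0$ and
$\mu>0$. Put
\[
\sigma(v):=\int_1^v\frac{\mu(y)}{y}\,dy,\qquad \cP(v):=p(v)-\sigma(v)_t ,
\]
so that \eqref{NS} becomes $v_t=u_x$, $u_t+\cP(v)_x=0$. We study initial data
$(v_0,u_0)$ with
\begin{equation}\label{ic}
(v_0,u_0)(x)-(\vb_i,\ub_i)-(\phi_{0i},\psi_{0i})(x)\to0
\quad\text{as }
\begin{cases}x\to-\infty,& i=l,\\ x\to+\infty,& i=r.\end{cases}
\end{equation}
Here $\phi_{0i}$ and $\psi_{0i}$ have period $\pi_i>0$ and mean zero. The constant
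states are those of a 2-shock with speed $s>0$. Writing $[\vb]=\vb_r-\vb_l$ and
$[\ub]=\ub_r-\ub_l$, this means
\begin{equation}\label{RH}
0<\vb_l<\vb_r,\qquad [\ub]=-s[\vb],\qquad p(\vb_r)-p(\vb_l)=s[\ub].
\end{equation}
A shock profile is a solution $(v^S,u^S)(x-st)$ of \eqref{NS} that joins these
states. We fix one, and recall its classical properties.

\begin{Lem}\label{Lem-profile}
The profile exists and is unique up to translation. It has the form
$(v^S,u^S)=(\vb_l,\ub_l)+([\vb],[\ub])\,g$ with $g'>0$. For some $\kappa>0$, the
functions $g(\xi)$ on $\xi\le0$, $1-g(\xi)$ on $\xi\geq0$, and each derivative of
$g$ on $\R$ are $O(e^{-\kappa|\xi|})$.
\end{Lem}

\begin{proof}
One integration gives $u^S=\ub_l-s(v^S-\vb_l)$ and
\[
s\,\sigma'(v^S)(v^S)'=p(\vb_l)-p(v^S)-s^2(v^S-\vb_l).
\]
The right side is a strictly concave function of $v^S$ that vanishes at $\vb_l$
and $\vb_r$. Hence it is positive between them and both zeros are simple. All the
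assertions follow from this scalar ODE.
\end{proof}

For perturbations that decay at infinity, the energy method for anti-derivatives
was introduced by Matsumura--Nishihara \cite{MN} and Goodman \cite{G}, under a
zero-mass condition. For weak shocks that condition was lifted in
\cite{Liu,SX,LZ}. Strong shocks were treated by spectral methods in \cite{MZ}, and
by energy methods in \cite{MW,VY,HH}. Vasseur--Yao \cite{VY} and He--Huang
\cite{HH} work with the effective velocity $u-\sigma(v)_x$ of Shelukhin \cite{Sh}
and Bresch--Desjardins \cite{BD}.

A periodic perturbation is not integrable, so its oscillations have to be
subtracted before anti-derivatives can be used. Xin--Yuan--Yuan \cite{XYY} did
this for scalar laws, by interpolating between two periodic solutions along a
shift curve determined by an ODE. Huang and Yuan \cite{HY} carried the
construction over to \eqref{NS}, with two shift curves, and proved the theorem
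that concerns us here. Later papers treat composite waves \cite{YY}, planar shocks
\cite{Y}, the Navier--Stokes--Poisson system \cite{LMY}, the half-line \cite{CHM}
and non-convex viscoelasticity \cite{MY}. The most recent of these keeps the
ansatz and the shift equations of \cite{HY}.

The proof in \cite{HY} has four parts: an energy argument for the periodic
solutions, a space-time integration that locates the limits of the shifts, an
analysis of four source terms, and six nonlinear energy estimates closed by
continuation. The purpose of this paper is to replace them by the following two
observations.

\begin{enumerate}
\item A small periodic solution can be written as $(\vb_i+\p_x^2z_i,\
\ub_i+\p_x\p_tz_i)$, where $z_i$ is periodic and decays exponentially in time.
Interpolating the potentials $z_i$, instead of the solutions, preserves the
conservation form. No moving shift is then needed, and there is only one source
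term. The potentials also give first integrals of the shift equations of
\cite{HY}, from which the limits are read off.
\item The stress $\cP(v)$ involves only $v$ and $v_t$, and the linearized problem
controls the perturbations of both in $L^2_tH^1_x$. Since $H^1$ is an algebra, the
nonlinear problem is solved for all time by the contraction principle. The same
argument on a circle constructs the periodic solutions.
\end{enumerate}

We have not seen this argument in the literature on the problem, but several of
its ingredients are borrowed. In the linear estimate, the first identity, which is
the one that handles strong shocks, is the linear form of the basic identity of
\cite{VY,HH}, with the weight of \cite{MN}. The second is a variant of a
cross-term estimate in \cite{HH}, and the third goes back to Kanel' \cite{K}. The
variable $W$ used there is close to that of Pego \cite{P}. Cutting off a potential
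in order to keep a linear constraint is a familiar device from incompressible
flow. That a contraction argument can replace continuation for semilinear viscous
shocks is remarked in \cite{Z}.

Section~\ref{Sec-main} introduces the ansatz and states the theorem.
Section~\ref{Sec-proof} derives the theorem from the linear estimate.
Section~\ref{Sec-lemmas} proves the two lemmas on the shifts and the errors, and
the appendix treats the periodic solutions.

\section{Ansatz and Main Result}\label{Sec-main}

We write $\norm{\cdot}$ and $\norm{\cdot}_k$ for the norms of $L^2(\Omega)$ and
$H^k(\Omega)$, where $\Omega$ is $\R$ or $\T_i=\R/\pi_i\mathbb Z$ according to
context, and $L^qH^k$ for $L^q(0,\infty;H^k(\Omega))$. The average over
$x\in(0,\pi_i)$ is $\langle\cdot\rangle$. The positive constants $c,C,\alpha$
depend only on $p$, $\mu$, the profile and the periods. Let
\[
\e:=\norm{(\phi_{0l},\psi_{0l})}_{H^1(\T_l)}+\norm{(\phi_{0r},\psi_{0r})}_{H^1(\T_r)}.
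\]

\begin{Lem}\label{Lem-periodic}
Let $\e$ be small and $i\in\{l,r\}$. Then \eqref{NS} has a unique solution
$(v_i,u_i)\in C([0,\infty);H^1(\T_i))$ with data
$(\vb_i+\phi_{0i},\ub_i+\psi_{0i})$. There is a function $z_i$ on
$\T_i\times[0,\infty)$, with $(z_i,\p_tz_i,\p_t^2z_i)$ continuous in $t$ with
values in $H^3\times H^2\times L^2$, such that
\begin{equation}\label{potential}
\p_x^2z_i=v_i-\vb_i,\qquad \p_x\p_tz_i=u_i-\ub_i,\qquad
\p_t^2z_i=p(\vb_i)-\cP(v_i).
\end{equation}
Moreover, with
$\omega(t):=\sum_{i}\big(\norm{z_i}_3+\norm{\p_tz_i}_3+\norm{\p_t^2z_i}_1\big)$,
\begin{equation}\label{decay}
\norm{z_i(t)}_3+\norm{\p_tz_i(t)}_2\le C\e e^{-\alpha t},\qquad
\norm{\omega}_{L^1(0,\infty)}+\norm{\omega}_{L^2(0,\infty)}\le C\e .
\end{equation}
\end{Lem}

The proof is in the appendix. From now on, $Z:=z_r-z_l$.

\medskip
\textbf{The functions in the statement.} The theorem of \cite{HY} is formulated in
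terms of
\begin{equation}\label{HY-ansatz}
\vt:=v_l(1-g_X)+v_rg_X,\qquad \ut:=u_l(1-g_Y)+u_rg_Y .
\end{equation}
Here $g_X=g(x-st-X(t))$ and $g'_X=g'(x-st-X(t))$, and likewise for $Y$. The curves
$X$ and $Y$ are defined by
\begin{equation}\label{ode}
\begin{aligned}
(s+X')\int_\R(v_r-v_l)g'_X\,dx&=-\int_\R(u_r-u_l)g'_X\,dx,\\
(s+Y')\int_\R(u_r-u_l)g'_Y\,dx&=\int_\R\big(\cP(v_r)-\cP(v_l)\big)g'_Y\,dx,
\end{aligned}
\end{equation}
with $X(0)$ and $Y(0)$ chosen so that
\begin{equation}\label{mass0}
\int_\R\big(v_0-\vt(\cdot,0)\big)\,dx=\int_\R\big(u_0-\ut(\cdot,0)\big)\,dx=0.
\end{equation}
As in \cite{HY}, the excess masses
\begin{align*}
M_v&:=\int_{-\infty}^0(v_0-v^S-\phi_{0l})\,dx+\int_0^\infty(v_0-v^S-\phi_{0r})\,dx,\\
M_u&:=\int_{-\infty}^0(u_0-u^S-\psi_{0l})\,dx+\int_0^\infty(u_0-u^S-\psi_{0r})\,dx
\end{align*}
are assumed to exist, at least as improper integrals. For $i=l,r$, set
\begin{align*}
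A_i&:=\Big\langle\int_0^x\phi_{0i}\,dy\Big\rangle,\\
B_i&:=\Big\langle\int_0^x\psi_{0i}\,dy\Big\rangle
-\int_0^\infty\big\langle p(v_i)-p(\vb_i)\big\rangle\,dt
-\big\langle\sigma(\vb_i+\phi_{0i})-\sigma(\vb_i)\big\rangle,
\end{align*}
and define
\begin{equation}\label{limits}
X_\infty:=\frac{A_l-A_r-M_v}{[\vb]},\qquad Y_\infty:=\frac{B_l-B_r-M_u}{[\ub]}.
\end{equation}

\begin{Lem}\label{Lem-shift}
For small $\e$, \eqref{ode} and \eqref{mass0} have a unique solution
$X,Y\in C^1[0,\infty)$. It satisfies
\begin{equation}\label{first-integral}
[\vb](X-X_\infty)+\int_\R g'_XZ_x\,dx=0,\qquad
[\ub](Y-Y_\infty)+\int_\R g'_YZ_t\,dx=0,
\end{equation}
and consequently $|X(t)-X_\infty|+|Y(t)-Y_\infty|\le C\e e^{-\alpha t}$.
\end{Lem}

The \emph{zero-mass type condition} of \cite{HY} is $X_\infty=Y_\infty$, that is,
\begin{equation}\label{zero-mass}
s\,(M_v-A_l+A_r)=-M_u+B_l-B_r .
\end{equation}

\textbf{Ansatz.} The proof uses a different approximate solution. Put
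$\xi=x-st-X_\infty$ and $(V,U)=(v^S,u^S)(\xi)$. Fix a smooth $\chi=\chi(\xi)$ equal
to $0$ for $\xi\le0$ and to $1$ for $\xi\ge1$, and let
\begin{equation}\label{ansatz}
z:=(1-\chi)z_l+\chi z_r,\qquad \vh:=V+z_{xx},\qquad \uh:=U+z_{xt}.
\end{equation}
Since $(V,U)$ solves \eqref{NS},
\begin{equation}\label{eq-ansatz}
\vh_t=\uh_x,\qquad \uh_t+\cP(\vh)_x=h_x,\qquad\text{where }\
h:=z_{tt}+\cP(V+z_{xx})-\cP(V).
\end{equation}

The size of the data is measured by
\[
(\Phi_0,\Psi_0)(x):=\int_{-\infty}^x\big(v_0-\vt(\cdot,0),\,u_0-\ut(\cdot,0)\big)\,dy,
\qquad E_0:=\e+\norm{\Phi_0}_2+\norm{\Psi_0}_2 .
\]

\begin{Thm}\label{Thm-main}
There is $\e_0>0$ with the following property. If \eqref{zero-mass} holds and
$E_0\le\e_0$, then \eqref{NS} has a unique global solution with data $(v_0,u_0)$
such that
\begin{equation}\label{class}
v-\vt\in C([0,\infty);H^1(\R))\cap L^2H^1,\qquad
u-\ut\in C([0,\infty);H^1(\R))\cap L^2H^2 .
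\end{equation}
The norms of $v-\vt$ and $u-\ut$ in these spaces are at most $CE_0$, and, with
$X_\infty$ given by \eqref{limits},
\begin{equation}\label{convergence}
\norm{(v,u)(\cdot,t)-(v^S,u^S)(\cdot-st-X_\infty)}_{L^\infty(\R)}\to0
\quad\text{as }t\to\infty .
\end{equation}
\end{Thm}

\begin{Rem}
This is the main theorem of \cite{HY} (Theorem 2.5 of the arXiv version), whose
constant $\mathcal C_1$ equals $(A_l-A_r)/[\vb]$. The strength of the shock is
unrestricted. Our hypothesis is weaker, because in \cite{HY} the quantity $E_0$
contains the $H^3$ norms of the periodic data.
\end{Rem}

\begin{Rem}
The curves $X,Y$ and the pair $(\vt,\ut)$ play no part in the stability argument.
Lemma~\ref{Lem-shift} and Lemma~\ref{Lem-error}(b) below serve only to translate
the hypothesis and the conclusion into the form given in \cite{HY}.
\end{Rem}

\section{Proof of Theorem \ref{Thm-main}}\label{Sec-proof}

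We look for $(v,u)=(\vh+\phi,\uh+\psi)$, where throughout
$(\phi,\psi)=(\Phi_x,\Psi_x)$. By \eqref{eq-ansatz}, this pair solves \eqref{NS} if
\begin{equation}\label{pert}
\Phi_t=\Psi_x,\qquad \Psi_t+\cP(V+\rho+\Phi_x)-\cP(V+\rho)=-h,
\end{equation}
with $\rho=z_{xx}$. We solve \eqref{pert} for arbitrary small $\rho$ and $h$, in two
settings at once:
\begin{equation}\label{settings}
\Omega=\R,\ \ V=v^S(x-st-x_0)\ \ (x_0\in\R);\qquad\text{or}\qquad
\Omega=\T_i,\ \ V=\vb_i .
\end{equation}

A \emph{cell} $I$ is a unit interval if $\Omega=\R$, and is the whole circle
otherwise. Put $|f|_I=\norm{f}_{H^1(I)}$ and $|f|_*=\sup_I|f|_I$. The norms for the
unknown, the forcing and the background oscillation are
\begin{gather*}
\norm{\phi}_\cH:=\norm{\phi}_{L^2H^1}+\norm{\phi_t}_{L^2H^1},\qquad
\norm{F}_\cF:=\norm{F}_{L^1H^1}+\norm{F}_{L^2H^1},\\
\norm{\rho}_\cU:=\sup_t|\rho|_*+\big\lVert\,|\rho|_*+|\rho_t|_*\big\rVert_{L^2(0,\infty)}.
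\end{gather*}
Sobolev's inequality in $t$ gives
$\sup_t\norm{\phi}_1+\norm{\phi}_\cU\le C\norm{\phi}_\cH$. Let $\cB(0,T)$ be the
Banach space of pairs
\[
\Phi\in H^1(0,T;H^2),\qquad \Psi\in L^2(0,T;H^3)\cap H^1(0,T;H^1)
\qquad\text{with }\Phi_t=\Psi_x .
\]
Such pairs are continuous in $t$ with values in $H^2$. A \emph{global solution} is
one that lies in $\cB(0,T)$ for every $T$, and its size is
\[
\cN(\Phi,\Psi):=\sup_t\norm{(\Phi,\Psi)}_2+\norm{\phi}_{L^2H^1}+\norm{\psi}_{L^2H^2}.
\]
Note that $\norm{\phi}_\cH\le\cN(\Phi,\Psi)$, because $\phi_t=\psi_x$.

\begin{Thm}\label{Thm-pert}
In either setting \eqref{settings} there is $\delta_0>0$, independent of $x_0$,
such that if
\[
\delta:=\norm{(\Phi,\Psi)(0)}_2+\norm{h}_\cF+\norm{\rho}_\cU\le\delta_0,
\]
then the Cauchy problem for \eqref{pert} has a global solution with
$\cN(\Phi,\Psi)\le C\delta$ and $\norm{(\phi,\psi)(t)}_1\to0$ as $t\to\infty$.
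\end{Thm}

The proof of this theorem uses none of the results of Section~\ref{Sec-main}, so
we are free to apply it in the appendix. To deduce Theorem~\ref{Thm-main} we need
two more facts. The first is proved in Section~\ref{Sec-error}.

\begin{Lem}\label{Lem-error}
Let $\e$ be small.
\begin{enumerate}
\item[\rm(a)] The ansatz \eqref{ansatz} satisfies
$\norm{z_{xx}}_\cU+\norm{h}_\cF\le C\e$.
\item[\rm(b)] If \eqref{zero-mass} holds, then $f=(f_1,f_2):=(\vt-\vh,\ut-\uh)$
belongs to $C([0,\infty);H^1(\R))$, and
\[
\norm{f(t)}_1\le C\e e^{-\alpha t},\qquad \norm{f_2}_{L^2H^2}\le C\e,\qquad
\Big\lVert\int_{-\infty}^xf(y,0)\,dy\Big\rVert_2\le C\e .
\]
\end{enumerate}
\end{Lem}

\begin{Lem}\label{Lem-unique}
Let $(v,u)$ and $(v^*,u^*)$ solve \eqref{NS} on $\Omega\times[0,T]$ with the same
data. Suppose that $v,v^*$ stay in a compact subset of $(0,\infty)$, that
$u^*_x\in L^2(0,T;L^\infty)$, and that the difference of the solutions is in
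$C([0,T];H^1)$. Then the solutions coincide.
\end{Lem}

\begin{proof}
The difference $(\eta,\zeta)=(v-v^*,u-u^*)$ satisfies
\begin{align*}
\frac12\frac{d}{dt}\norm{(\eta,\zeta)}^2+\int\sigma'(v)\zeta_x^2
&=\int\zeta_x\big\{\eta+p(v)-p(v^*)-(\sigma'(v)-\sigma'(v^*))u^*_x\big\}\\
&\le C\big(1+\norm{u_x^*}_{L^\infty}\big)\norm{\eta}\,\norm{\zeta_x}.
\end{align*}
Young's and Gronwall's inequalities give $\eta=\zeta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Apply Theorem~\ref{Thm-pert} on $\R$, with $\rho=z_{xx}$, with $h$ from
\eqref{eq-ansatz}, and with
\[
(\Phi,\Psi)(x,0)=(\Phi_0,\Psi_0)(x)+\int_{-\infty}^xf(y,0)\,dy .
\]
Lemma~\ref{Lem-error} gives $\delta\le CE_0$. Then $(v,u)=(\vh+\phi,\uh+\psi)$ solves
\eqref{NS} with data $(v_0,u_0)$. Since $(v-\vt,u-\ut)=(\phi,\psi)-f$, we obtain
\eqref{class} with the bound $CE_0$. Since
$(v-V,u-U)=(z_{xx}+\phi,z_{xt}+\psi)$, we obtain \eqref{convergence} from
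\eqref{decay} and Sobolev's inequality.

For any solution in the class \eqref{class} and any $T$, the function $v$ is
continuous and positive, and $v-\vt\to0$ as $|x|\to\infty$ uniformly on $[0,T]$. So
$v$ stays in a compact subset of $(0,\infty)$. Our solution has
$u_x\in L^2(0,T;L^\infty)$, and uniqueness follows from Lemma~\ref{Lem-unique}.
\end{proof}

It remains to prove Theorem~\ref{Thm-pert}. The linearization of the stress is
\[
\cP'(V)\phi=-a\phi-(b\phi)_t,\qquad a=-p'(V),\quad b=\sigma'(V).
\]
In both settings $a$ and $b$ are bounded together with their derivatives, and
\begin{equation}\label{ab}
a\ge c,\qquad b\ge c,\qquad a_t\ge0 .
\end{equation}
For the shock, the last inequality holds because $a_t=s\,p''(V)(v^S)'$.

\begin{Prop}[Linear estimate]\label{Prop-linear}
Let $a,b$ be smooth, bounded together with their derivatives, and satisfy
\eqref{ab}. For initial data in $H^2(\Omega)$ and $\norm{F}_\cF<\infty$, the system
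\begin{equation}\label{linear}
\Phi_t=\Psi_x,\qquad \Psi_t=a\Phi_x+(b\Phi_x)_t+F
\end{equation}
has a unique global solution. It satisfies $\norm{(\phi,\psi)(t)}_1\to0$ as
$t\to\infty$, and
\begin{equation}\label{linear-est}
\cN(\Phi,\Psi)\le C_0K,\qquad K:=\norm{(\Phi,\Psi)(0)}_2+\norm{F}_\cF .
\end{equation}
The constant $C_0$ depends only on the bounds for $a$ and $b$.
\end{Prop}

\subsection{Proof of Proposition \ref{Prop-linear}}

We first prove \eqref{linear-est} for a solution in $\cB(0,T)$, with all time norms
taken over $(0,T)$. Below, ``bounded'' means bounded by $CK$, with $C$ independent
of $T$. Put $W:=\Psi-b\phi$. Then $W\in H^1(0,T;H^1)$ and
\begin{equation}\label{W}
W_t=a\phi+F .
\end{equation}
The regularity in $\cB(0,T)$ justifies each of the following four identities.

\medskip
1) Since $\int\Phi\Phi_t=-\int\phi\Psi=-\int\phi W-\int b\phi^2$, equation
\eqref{W} gives
\[
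\frac12\frac{d}{dt}\int\Big(\Phi^2+\frac{W^2}{a}\Big)+\int b\phi^2
+\int\frac{a_t}{2a^2}W^2=\int\frac{FW}{a}.
\]
As $a_t\ge0$ and $F$ is bounded in $L^1L^2$, the functions $\Phi,W$ are bounded in
$L^\infty L^2$, and $\phi$ is bounded in $L^2L^2$.

\medskip
2) Since $\int(b\phi+W)\phi_t=\int\Psi\psi_x=-\norm{\psi}^2$,
\[
\frac{d}{dt}\int\Big(\frac{b\phi^2}{2}+W\phi\Big)+\norm{\psi}^2
=\int\Big(a+\frac{b_t}{2}\Big)\phi^2+\int F\phi .
\]
By 1), the time integral of the right side is at most $CK^2$. Also
$\frac12b\phi^2+W\phi\ge\frac14b\phi^2-W^2/b$. Hence $\phi$ is bounded in
$L^\infty L^2$, and $\psi$ is bounded in $L^2L^2$.

\medskip
3) Let $w:=W_x=\psi-(b\phi)_x$ and $k:=a/b\ge c$. Differentiating \eqref{W} in $x$
gives the damped equation
\[
w_t+kw=k\psi+k_xb\phi+F_x .
\]
Its right side is bounded in $L^2L^2$ by 1) and 2). Multiplying by $w$, we find
that $w$ is bounded in $L^\infty L^2\cap L^2L^2$. Because
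$b\phi_x=\psi-w-b_x\phi$, it follows that $\phi$ is bounded in $L^2H^1$.

\medskip
4) By \eqref{linear}, $\psi_t-b\psi_{xx}=G$, where
$G:=b_x\psi_x+\big((a+b_t)\phi+F\big)_x$. Therefore
\[
\frac12\frac{d}{dt}\norm{\psi}_1^2+\int b\psi_{xx}^2
=\int b\psi\psi_{xx}+\int G(\psi-\psi_{xx}).
\]
Using $\norm{\psi_x}^2\le\norm{\psi}\,\norm{\psi_{xx}}$ and Young's inequality, we get
\[
\frac{d}{dt}\norm{\psi}_1^2+c\norm{\psi_{xx}}^2
\le C\big(\norm{\psi}^2+\norm{\phi}_1^2+\norm{F}_1^2\big).
\]
By 2) and 3), $\psi$ is bounded in $L^\infty H^1\cap L^2H^2$.

\medskip
Finally, $\Psi=W+b\phi$ and $b\phi_x=\psi-w-b_x\phi$ are bounded in $L^\infty L^2$.
This proves \eqref{linear-est}, and with it uniqueness.

For existence, consider the bounded linear operator
\begin{gather*}
L_{a,b}:\cB(0,T)\to H^2\times H^2\times L^2(0,T;H^1),\\
L_{a,b}(\Phi,\Psi)=\big(\Phi(0),\,\Psi(0),\,\Psi_t-a\Phi_x-(b\Phi_x)_t\big).
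\end{gather*}
The hypotheses hold uniformly along the segment from $(1,1)$ to $(a,b)$. By
\eqref{linear-est} and the equations \eqref{linear}, the operators along this
segment are bounded below, uniformly for fixed $T$. The method of continuity
\cite[Theorem 5.2]{GT} states that in this situation $L_{a,b}$ is onto if $L_{1,1}$
is. The range of $L_{1,1}$ is closed. It contains the dense set of data whose
Fourier transform in $x$ has bounded support, since for such data \eqref{linear} is
a linear ODE with bounded generator. Thus \eqref{linear} is solvable for every $T$.

The global solution has $\phi_t=\psi_x\in L^2H^1$ and
$\psi_t=b\psi_{xx}+G\in L^2L^2$. So the function $\norm{(\phi,\psi)(t)}_1^2$ and its
derivative are both integrable on $(0,\infty)$, and it tends to zero. \qed

\subsection{Proof of Theorem \ref{Thm-pert}}

All the nonlinear terms in the paper are controlled by two elementary
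inequalities. On a cell $I$, let $V$ be any function with $V\ge\vb_l$ and
$|V|_I+|V_t|_I\le C$, and let $|\rho|_I$ be small. We have
\begin{align*}
\cP(V+\rho)-\cP(V)&=p(V+\rho)-p(V)-\big(\sigma'(V+\rho)-\sigma'(V)\big)V_t
-\sigma'(V+\rho)\rho_t,\\
\big(\cP'(V+\rho)-\cP'(V)\big)\phi
&=\big(p'(V+\rho)-p'(V)\big)\phi-\big(\sigma''(V+\rho)-\sigma''(V)\big)V_t\phi\\
&\quad-\sigma''(V+\rho)\rho_t\phi-\big(\sigma'(V+\rho)-\sigma'(V)\big)\phi_t .
\end{align*}
The space $H^1(I)$ is an algebra, and
$|\beta(V+\rho)-\beta(V)|_I\le C|\rho|_I$ for each smooth function $\beta$ on
$(0,\infty)$. Hence
\begin{align}
|\cP(V+\rho)-\cP(V)|_I&\le C\big(|\rho|_I+|\rho_t|_I\big),\label{P1}\\
\big|\big(\cP'(V+\rho)-\cP'(V)\big)\phi\big|_I
&\le C\big(|\rho|_I+|\rho_t|_I\big)|\phi|_I+C|\rho|_I|\phi_t|_I .\label{P2}
\end{align}
Now take $V$ as in \eqref{settings}. Square \eqref{P2}, sum over a partition of
$\Omega$ into cells, and apply H\"older's inequality in $t$, pairing $L^2$ with
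$L^2$ for the $L^1H^1$ norm and $L^2$ with $L^\infty$ for the $L^2H^1$ norm. For
small $\norm{\rho}_\cU$ this gives
\begin{equation}\label{bilinear}
\big\lVert\big(\cP'(V+\rho)-\cP'(V)\big)\phi\big\rVert_\cF
\le C\norm{\rho}_\cU\norm{\phi}_\cH .
\end{equation}

System \eqref{pert} is \eqref{linear} with the forcing
\[
F(\phi):=-h-\big\{\cP(V+\rho+\phi)-\cP(V+\rho)-\cP'(V)\phi\big\}.
\]
We have $F(0)=-h$. For $\phi_0,\phi_1$ in the ball
$\norm{\phi}_\cH\le2C_0\delta$, and $\phi_\theta=(1-\theta)\phi_0+\theta\phi_1$,
\[
F(\phi_1)-F(\phi_0)
=-\int_0^1\big(\cP'(V+\rho+\phi_\theta)-\cP'(V)\big)(\phi_1-\phi_0)\,d\theta .
\]
Since $\norm{\rho+\phi_\theta}_\cU\le C\delta$, inequality \eqref{bilinear} yields
$\norm{F(\phi_1)-F(\phi_0)}_\cF\le C\delta\norm{\phi_1-\phi_0}_\cH$.

Let $S(\phi)=\Phi_x$, where $(\Phi,\Psi)$ solves \eqref{linear} with forcing
$F(\phi)$ and the given initial data. By Proposition~\ref{Prop-linear},
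$\norm{S(0)}_\cH\le C_0\delta$, and $S$ has Lipschitz constant
$CC_0\delta\le\frac12$ on the ball if $\delta_0$ is small. So $S$ is a contraction
of the ball into itself. Its fixed point gives a solution of \eqref{pert} with
$\norm{F(\phi)}_\cF\le C\delta$, and Proposition~\ref{Prop-linear} supplies the
bound and the decay. \qed

\section{Proof of Lemmas \ref{Lem-shift} and \ref{Lem-error}}\label{Sec-lemmas}

By \eqref{potential}, $v_r-v_l=[\vb]+Z_{xx}$ and $u_r-u_l=[\ub]+Z_{xt}$. Hence
\begin{equation}\label{tilde}
\vt=\vb_l+\p_x^2z_l+g_X\big([\vb]+Z_{xx}\big),\qquad
\ut=\ub_l+\p_x\p_tz_l+g_Y\big([\ub]+Z_{xt}\big).
\end{equation}

\subsection{Proof of Lemma \ref{Lem-shift}}

The constants $A_i$ and $B_i$ are values of the derivatives of $z_i$ at the origin.
Indeed, by \eqref{potential} and \eqref{decay},
\begin{align*}
\p_xz_i(0,0)+\int_0^x\phi_{0i}\,dy&=\p_xz_i(x,0),\\
\p_tz_i(0,0)+\int_0^x\psi_{0i}\,dy&=\p_tz_i(x,0)
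=\int_0^\infty\big(p(v_i)-p(\vb_i)\big)dt+\sigma(\vb_i+\phi_{0i})-\sigma(\vb_i).
\end{align*}
Averaging in $x$ gives $\p_xz_i(0,0)=-A_i$ and $\p_tz_i(0,0)=-B_i$. Thus
\eqref{limits} reads
\[
[\vb]X_\infty=Z_x(0,0)-M_v,\qquad [\ub]Y_\infty=Z_t(0,0)-M_u .
\]
With $g'$ evaluated at $x-st-y$, define the $C^1$ functions
\[
J_1(y,t):=[\vb](y-X_\infty)+\int_\R g'Z_x\,dx,\qquad
J_2(y,t):=[\ub](y-Y_\infty)+\int_\R g'Z_t\,dx .
\]
Let $H$ be the Heaviside function. At $t=0$, \eqref{tilde} gives
\[
v_0-\vt=\big(v_0-v^S-\phi_{0l}-HZ_{xx}\big)+[\vb](g-g_X)+(H-g_X)Z_{xx}.
\]
The three terms have the integrals $M_v$, $[\vb]X(0)$ and
$\int g'_XZ_x\,dx-Z_x(0,0)$, whose sum is $J_1(X(0),0)$. The same computation with
$Z_t$ in place of $Z_x$ applies to $u_0-\ut$. So \eqref{mass0} says that
$J_1(X(0),0)=J_2(Y(0),0)=0$.

Next, integration by parts, \eqref{potential}, \eqref{RH} and $\int g'=1$ give
\begin{align*}
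\p_yJ_1&=\int g'(v_r-v_l),& \p_tJ_1&=s\,\p_yJ_1+\int g'(u_r-u_l),\\
\p_yJ_2&=\int g'(u_r-u_l),& \p_tJ_2&=s\,\p_yJ_2-\int g'\big(\cP(v_r)-\cP(v_l)\big).
\end{align*}
So \eqref{ode} says that $J_1(X(t),t)$ and $J_2(Y(t),t)$ are constant. Together,
\eqref{ode} and \eqref{mass0} are therefore equivalent to
$J_1(X(t),t)=J_2(Y(t),t)=0$, which is \eqref{first-integral}.

Since $\p_yJ_1=[\vb]+O(\e)$ and $\p_yJ_2=[\ub]+O(\e)$ stay away from zero, each
$J_j(\cdot,t)$ has exactly one zero. It is $C^1$ in $t$ by the implicit function
theorem. The exponential bound follows from \eqref{first-integral} and
\eqref{decay}. \qed

\subsection{Proof of Lemma \ref{Lem-error}}\label{Sec-error}

At each time we use the cells $I_n=\{x:n\le\xi\le n+1\}$, $n\in\mathbb Z$. Thus
$z=z_l$ on $I_n$ for $n<0$, and $z=z_r$ on $I_n$ for $n>0$.

\medskip
(a) Put $\rho=z_{xx}$. Leibniz's rule and \eqref{decay} give
$|\rho|_*\le C\e$ and $|\rho|_*+|\rho_t|_*+|z_{tt}|_*\le C\omega$. Hence
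$\norm{\rho}_\cU\le C\e$, and \eqref{P1} gives $|h|_{I_0}\le C\omega$.

On $I_n$ with $n\ne0$ we have $z=z_i$, so that
$z_{tt}=\cP(\vb_i)-\cP(\vb_i+\rho)$ by \eqref{potential}. With $\eta:=V-\vb_i$, the
error is then a second difference:
\begin{align*}
h&=\cP(\vb_i+\eta+\rho)-\cP(\vb_i+\rho)-\cP(\vb_i+\eta)+\cP(\vb_i)\\
&=\int_0^1\big(\cP'(\vb_i+\theta\eta+\rho)-\cP'(\vb_i+\theta\eta)\big)\eta\,d\theta .
\end{align*}
Lemma~\ref{Lem-profile} gives $|\eta|_{I_n}+|\eta_t|_{I_n}\le Ce^{-\kappa|n|}$, so
$|h|_{I_n}\le C\omega e^{-\kappa|n|}$ by \eqref{P2}. Summing over $n$, we get
$\norm{h(t)}_1\le C\omega(t)$, and hence $\norm{h}_\cF\le C\e$.

\medskip
(b) By \eqref{tilde} and \eqref{ansatz},
\begin{align*}
f_1&=[\vb]\big(g_X-g(\xi)\big)+g_XZ_{xx}-(\chi Z)_{xx},\\
f_2&=[\ub]\big(g_Y-g(\xi)\big)+g_YZ_{xt}-(\chi Z)_{xt}.
\end{align*}
Outside $I_0$, the terms containing $Z$ reduce to $(g_X-\chi)Z_{xx}$ and
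$(g_Y-\chi)Z_{xt}$. By Lemma~\ref{Lem-shift} and \eqref{zero-mass}, both $X$ and $Y$
are within $C\e e^{-\alpha t}$ of $X_\infty$. Lemma~\ref{Lem-profile} and
\eqref{decay} therefore give, for all $n$,
\[
|f|_{I_n}\le C\e e^{-\alpha t}e^{-\kappa|n|},\qquad
\norm{f_2}_{H^2(I_n)}\le C\big(\e e^{-\alpha t}+\omega\big)e^{-\kappa|n|}.
\]
This proves the first two bounds. It also gives continuity in $H^1(\R)$, since $f$
is continuous in $t$ with values in $H^1_{\rm loc}$.

Finally, $g_XZ_{xx}-(\chi Z)_{xx}=\big(g_XZ_x-(\chi Z)_x\big)_x-g'_XZ_x$, and
$g_XZ_x-(\chi Z)_x$ vanishes at $x=\pm\infty$. The same holds for $f_2$, with $Z_t$
in place of $Z_x$. By \eqref{first-integral},
\begin{align*}
\int_\R f_1\,dx&=[\vb](X_\infty-X)-\int_\R g'_XZ_x\,dx=0,\\
\int_\R f_2\,dx&=[\ub](X_\infty-Y)-\int_\R g'_YZ_t\,dx=[\ub](X_\infty-Y_\infty)=0 .
\end{align*}
Thus $\int_{-\infty}^xf(y,0)\,dy=-\int_x^\infty f(y,0)\,dy$ is
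$O(\e e^{-\kappa|x-X_\infty|})$. Together with $\norm{f(0)}_1\le C\e$, this is the
third bound. \qed

\appendix
\section{Proof of Lemma \ref{Lem-periodic}}

The functions $\phi_{0i},\psi_{0i}$ have mean zero, so they have periodic
primitives with $H^2$ norm at most $C\e$. Theorem~\ref{Thm-pert} on $\T_i$, with
$\rho=h=0$, gives a solution $(v_i,u_i)=(\vb_i+\phi,\ub_i+\psi)$. It is unique by
Lemma~\ref{Lem-unique}. Put
\[
n(t):=\norm{(\phi,\psi)(t)}_1,\qquad m(t):=\norm{\phi(t)}_1+\norm{\psi(t)}_2,\qquad
R(t):=\int_t^\infty m^2\,d\tau .
\]
At every time, $\phi$ and $\psi$ have mean zero and $n\le C\e$. We may therefore
restart the construction at any time $t$, and uniqueness gives
\[
\sup_{\tau\ge t}n(\tau)^2+R(t)\le Cn(t)^2 .
\]
We now use the standard passage from such an inequality to exponential decay. Since
$R\le Cn^2\le-CR'$ almost everywhere, $R(t)\le C\e^2e^{-2\alpha t}$ for some
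$\alpha>0$. For $t\ge1$, averaging $n(t)^2\le Cn(\tau)^2$ over $\tau\in[t-1,t]$
gives $n(t)^2\le CR(t-1)$. Applying also the Cauchy--Schwarz inequality on unit
time intervals, we obtain
\begin{equation}\label{app}
n(t)+\int_t^\infty m\,d\tau\le C\e e^{-\alpha t},\qquad t\geq 0 .
\end{equation}

Let $q:=\cP(v_i)-p(\vb_i)=p(v_i)-p(\vb_i)-\sigma'(v_i)\psi_x$. It is continuous in
$t$ with values in $L^2$, and $\norm{q}_1\le Cm$ by \eqref{P1}. Define
\[
z_i(t):=-\int_t^\infty(\tau-t)\,q(\tau)\,d\tau .
\]
Then $\p_tz_i=\int_t^\infty q\,d\tau$ and $\p_t^2z_i=-q$, and \eqref{app} gives
$\norm{z_i}_1+\norm{\p_tz_i}_1\le C\e e^{-\alpha t}$. The equations $q_x=-\psi_t$ and
$\psi_x=\phi_t$ yield, in turn,
\[
\p_x\p_tz_i=-\int_t^\infty\psi_\tau\,d\tau=\psi,\qquad
\p_x^2z_i=-\int_t^\infty\psi_x\,d\tau=\phi .
\]
This proves \eqref{potential} and the stated continuity. It also shows that
\[
\norm{z_i}_3+\norm{\p_tz_i}_2\le C(\e e^{-\alpha t}+n),\qquad
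\norm{\p_tz_i}_3+\norm{\p_t^2z_i}_1\le C(\e e^{-\alpha t}+m).
\]
Now \eqref{decay} follows from \eqref{app} and $R(0)\le C\e^2$. \qed

\begin{thebibliography}{99}\small

\bibitem{BD} D. Bresch and B. Desjardins, \emph{Existence of global weak solutions
for a 2D viscous shallow water equations and convergence to the quasi-geostrophic
model}, Comm. Math. Phys. \textbf{238} (2003), 211--223.

\bibitem{CHM} L. Chang, L. He and J. Ma, \emph{Stability of strong viscous shock
wave under periodic perturbation for 1-D isentropic Navier--Stokes system in the
half space}, arXiv:2401.00702.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem{G} J. Goodman, \emph{Nonlinear asymptotic stability of viscous shock
profiles for conservation laws}, Arch. Rational Mech. Anal. \textbf{95} (1986),
325--344.

\bibitem{HH} L. He and F. Huang, \emph{Nonlinear stability of large amplitude
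viscous shock wave for general viscous gas}, J. Differential Equations
\textbf{269} (2020); arXiv:1910.08939.

\bibitem{HY} F. Huang and Q. Yuan, \emph{Stability of large-amplitude viscous shock
under periodic perturbation for 1-d isentropic Navier--Stokes equations}, Comm.
Math. Phys. \textbf{387} (2021); arXiv:2012.13864.

\bibitem{K} Ya. I. Kanel', \emph{On a model system of equations of one-dimensional
gas motion}, Differ. Uravn. \textbf{4} (1968), 721--734.

\bibitem{LMY} Y. Li, Y. Mei and Y. Yuan, \emph{Asymptotic stability of shock
profiles and rarefaction waves to the Navier--Stokes--Poisson system under
space-periodic perturbations}, arXiv:2308.15750.

\bibitem{Liu} T.-P. Liu, \emph{Nonlinear stability of shock waves for viscous
conservation laws}, Mem. Amer. Math. Soc. \textbf{56} (1985).

\bibitem{LZ} T.-P. Liu and Y. Zeng, \emph{Shock waves in conservation laws with
physical viscosity}, Mem. Amer. Math. Soc. \textbf{234} (2015).

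\bibitem{MZ} C. Mascia and K. Zumbrun, \emph{Stability of large-amplitude viscous
shock profiles of hyperbolic-parabolic systems}, Arch. Ration. Mech. Anal.
\textbf{172} (2004), 93--131.

\bibitem{MN} A. Matsumura and K. Nishihara, \emph{On the stability of travelling
wave solutions of a one-dimensional model system for compressible viscous gas},
Japan J. Appl. Math. \textbf{2} (1985), 17--25.

\bibitem{MW} A. Matsumura and Y. Wang, \emph{Asymptotic stability of viscous shock
wave for a one-dimensional isentropic model of viscous gas with density dependent
viscosity}, Methods Appl. Anal. \textbf{17} (2010), 279--290.

\bibitem{MY} Y. Mei and P. Yuan, \emph{Stability of large-amplitude viscous shock
under periodic perturbation for 1-d viscoelasticity with non-convex constitutive
relations}, arXiv:2507.21470.

\bibitem{P} R. L. Pego, \emph{Phase transitions in one-dimensional nonlinear
viscoelasticity: admissibility and stability}, Arch. Rational Mech. Anal.
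\textbf{97} (1987), 353--394.

\bibitem{Sh} V. V. Shelukhin, \emph{On the structure of generalized solutions of the
one-dimensional equations of a polytropic viscous gas}, J. Appl. Math. Mech.
\textbf{48} (1984), 665--672.

\bibitem{SX} A. Szepessy and Z. Xin, \emph{Nonlinear stability of viscous shock
waves}, Arch. Rational Mech. Anal. \textbf{122} (1993), 53--103.

\bibitem{VY} A. F. Vasseur and L. Yao, \emph{Nonlinear stability of viscous shock
wave to one-dimensional compressible isentropic Navier--Stokes equations with
density dependent viscous coefficient}, Commun. Math. Sci. \textbf{14} (2016),
2215--2228.

\bibitem{XYY} Z. Xin, Q. Yuan and Y. Yuan, \emph{Asymptotic stability of shock
profiles and rarefaction waves under periodic perturbations for 1-d convex scalar
viscous conservation laws}, arXiv:1902.09772.

\bibitem{Y} Q. Yuan, \emph{Time-asymptotic stability of planar Navier--Stokes shocks
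with spatial oscillations}, arXiv:2212.13414.

\bibitem{YY} Q. Yuan and Y. Yuan, \emph{Periodic perturbations of a composite wave of
two viscous shocks for 1-d full compressible Navier--Stokes equations}, SIAM J.
Math. Anal. \textbf{54} (2022), 2876--2905.

\bibitem{Z} K. Zumbrun, \emph{Instantaneous shock location and one-dimensional
nonlinear stability of viscous shock waves}, arXiv:0909.2422.

\end{thebibliography}

\end{document}
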